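# Real-space renormalisation of the Chalker-Coddington model as a gradient map: rigorous results for the critical exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

The five-node real-space renormalisation group (RSRG) for the Chalker-Coddington model gives numerical estimates of the localisation exponent, most recently $\nu=2.51\pm0.11$. We show that this map is the gradient of the variance of a logarithmic spectral determinant. Its linearisation is therefore self-adjoint, and $\nu$ obeys an exact variational principle with monotonically converging finite-size estimates. Without numerical input, we prove $\nu<12$ at every self-dual fixed point, which excludes marginal scaling in this RSRG. We then treat the mixed model, in which nodes are made open or closed with probability $p$ each and for which simulations were inconclusive. We prove that $\nu_p$ diverges as $(1-2p)^{-2}$. In the scaling limit $p\to1/2$ we solve the flow exactly, with exponent $\frac{13}{6}\ln2\,(1-2p)^{-2}$.

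## Highlights

- The RSRG is a gradient map, and all its scaling eigenvalues are real.
- Its critical exponent is proved to be finite.
- The mixed model is solved as $p\to1/2$, using a conservation law for the Rogers dilogarithm of the conductance.

## 1. Introduction

The localisation exponent $\nu$ of the integer quantum Hall transition remains unsettled. Transfer matrix studies of the Chalker-Coddington (CC) network [1] give $\nu\approx2.59$ [2], while experiments give about $2.38$ [3]. Two proposals have widened the debate. One is that scaling is marginal, $1/\nu=0$, so that every finite estimate is a transient [4,5]. The other is that randomly opened and closed nodes change the universality class [6,7], for which exact support has recently come from the spin quantum Hall transition [8].

The RSRG [9–11] reduces the problem to the iteration of one probability distribution. Its five-node version gave $\nu=2.39\pm0.01$ [12]. With much larger samples, Shaw and Römer [13] obtained $2.51\pm0.11$ from seven RG steps. They also inserted open and closed nodes at every step. The exponent then rose, reaching $4.9$ at $p=0.1$, and they described this outcome as inconclusive. Such simulations cannot establish that the estimates converge, or that their limit is finite.

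Here we treat the same map analytically, with the full distribution and all phases retained. We obtain three results.

1. The map is a gradient for an explicit scalar product. This gives the variational formula (10) for $\nu$, and estimates which converge monotonically with system size.
2. Non-classical self-dual fixed points exist, and every self-dual fixed point has $\nu<12$.
3. In the mixed model $\nu_p$ is bounded above and below by multiples of $(1-2p)^{-2}$ as $p\to1/2$. The limiting flow is given exactly by (26).

The second result does not narrow the error bar of Ref. [13]. It proves the finiteness which that estimate presupposes. All three results concern the RSRG, or equivalently its hierarchical lattice, and not the square lattice.

The idea of gradient RG flows goes back to Wallace and Zia [14]. We also borrow a lemma of Krein and Lax [15] and the analyticity of averaged scattering matrices [16]. We have not found the gradient structure of this map, or the conservation law (22), in earlier work.

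## 2. Real-space renormalisation of the Chalker-Coddington model

### 2.1. Scattering matrices and the RG map

A node is a $2\times2$ unitary matrix $s$ with conductance $G=|s_{11}|^2=1/(1+e^z)$. Each link carries an independent uniform phase. We draw nodes as the edges of a planar graph, with links circulating around its faces, so that $G$ is the probability of passing along an edge. The RG unit is then a Wheatstone bridge. It has two branches, 1–5 and 2–4, with 1 and 2 at the same terminal, and a central edge 3.

For independent conductances with distribution $\mu$, let $\mathcal R(\mu)$ be the distribution of the conductance $G'$ of the unit. The map $\mathcal R$ is a polynomial of degree five and extends to signed measures. It commutes with the duality $G\mapsto1-G$. We write $\bar x=1-x$ and $\mu(F)=\int F\,d\mu$, and use $\mathbb E$ for averages.

Two nodes $x,y$ in series have [10,17]

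$$
G_{\rm s}=\frac{xy}{|1+\sqrt{\bar x\bar y}\,\zeta|^2},\qquad 
1-G_{\rm s}=\frac{|\sqrt{\bar x}+\sqrt{\bar y}\,\zeta|^2}{|1+\sqrt{\bar x\bar y}\,\zeta|^2},\tag{1}
$$

with $\zeta$ uniform on the unit circle. The parallel conductance $G_{\rm p}$ follows by duality. We denote the resulting distributions by $\mu\circ\mu'$ and $\mu\parallel\mu'$. Expansion in $\zeta$ gives

$$
\mathbb E G_{\rm s}=xy+c(x,y),\qquad c(x,y)=\frac{x\bar x\,y\bar y}{1-\bar x\bar y},\qquad
\mathbb E G_{\rm s}^2\ge x^2y^2(1+4\bar x\bar y).\tag{2}
$$

Multiplying the central matrix by a uniform phase $\zeta$ does not change the statistics of the unit. The matrix $s(\zeta)$ of the unit is rational and contractive in $|\zeta|\le1$. Hence the $\zeta$-average of any polynomial in its entries equals the value at $\zeta=0$ [16]. There only direct paths survive. Thus $X=s_{11}s_{22}$ and $Y=s_{12}s_{21}$ take values $X_0,Y_0$ with independent uniform phases and

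$$
|X_0|^2=G_1G_2G_4G_5,\qquad |Y_0|^2=\bar G_1\bar G_2\bar G_4\bar G_5 .\tag{3}
$$

We call open ($G=1$) and closed ($G=0$) nodes classical. The unit is open if open nodes join its terminals, and closed if closed nodes separate them. Otherwise $0<G'<1$ almost surely. This follows from (1) when some node is classical, because the unit is then series-parallel, and from (3) when none is.

The probability of open nodes therefore follows the percolation polynomial $f(x)=2x^2+2x^3-5x^4+2x^5$ [18]. We shall use it in the form

$$
Z(m)=2f\Big(\frac{1+m}2\Big)-1=\frac{13m-6m^3+m^5}{8}.\tag{4}
$$

The classical fixed point is $\mu_{\rm c}=(\delta_0+\delta_1)/2$. There the pivotal probabilities sum to $13/8$, and the linearisation of $\mathcal R$ is $13/8$ times the identity.

### 2.2. Gradient structure and fixed point distributions

For a closed network with unitary link evolution matrix $U$, define

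$$
V=2\,\mathbb E\big(\ln|\det(1-U)|\big)^2 .
$$

Averaging first over an overall phase of $U$ shows that $V$ is bounded, uniformly in the conductances.

We begin with two nodes $x,y$ joined to each other, so that the determinant is $\det(1-W)$ with $W=s's$. Expanding the logarithm gives $V=\sum_{n\ge1}\mathbb E|\operatorname{tr}W^n|^2/n^2$. In terms of the spin-$j$ characters $\chi_j$ of $W$,

$$
|\operatorname{tr}W^n|^2=2+\chi_n-\chi_{n-1}.
$$

The link phases project each spin-$j$ matrix onto its zero-weight entry. Hence $\mathbb E\chi_j=\ell_j(x)\ell_j(y)$, where $\ell_j(x)=P_j(2x-1)$ is a Legendre polynomial. We obtain

$$
V(x,y)=\frac{\pi^2}{3}-1+\sum_{j\ge1}k_j\,\ell_j(x)\ell_j(y),\qquad k_j=\frac1{j^2}-\frac1{(j+1)^2}>0 .\tag{5}
$$

This suggests the scalar product

$$
\langle\sigma,\tau\rangle=\frac{3}{\pi^2}\sum_{j\ge1}k_j\,\sigma(\ell_j)\,\tau(\ell_j).\tag{6}
$$

It is positive definite on the space $\mathcal M$ of signed measures of total mass zero, whose completion we call $\mathcal H$. Duality is an isometry. The norm $\|\cdot\|$ is dominated by the total variation norm $|\cdot|$, and the vector $\omega=\delta_1-\delta_0$ has $\|\omega\|=1$.

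Now join the terminals of the RG unit through a sixth node $s'$. Eliminating the internal links gives

$$
\ln|\det(1-U)|=\ln|\det(1-U_{\rm in})|+\ln|\det(1-s's)|,
$$

where $U_{\rm in}$ is the restriction of $U$ to those links. The last term has zero mean over the overall phase of $s'$, on which the first does not depend. So the cross term in $V$ vanishes:

$$
V(G_1,\dots,G_6)=V_{\rm in}(G_1,\dots,G_5)+\mathbb E\,V(G',G_6).
$$

The closed graph is a tetrahedron. Its rotations preserve the orientation of the links and carry any edge to any other. Hence *each of the six nodes can play the role of the sixth*.

Let $\Phi(\mu)$ be the average of $V/2\pi^2$ when all six conductances have distribution $\mu$. The six contributions to its derivative are equal, and (5) gives

$$
D\Phi(\mu)[\tau]=\langle\mathcal R(\mu),\tau\rangle,\qquad\tau\in\mathcal M.\tag{7}
$$

Thus $\mathcal R$ is a gradient. Since second derivatives commute, $\mathcal L_\mu=D\mathcal R(\mu)$ is symmetric for (6). The higher derivatives of $\mathcal R$ are likewise symmetric in each argument.

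To pass to $\mathcal H$ we use the Krein–Lax lemma [15]. *A symmetric operator $A$ on $\mathcal M$ which is bounded by $b$ in a norm dominating $\|\cdot\|$ satisfies $\|A\|\le b$.* Indeed,

$$
\|A^n\tau\|^2=\langle A^{n-1}\tau,A^{n+1}\tau\rangle\le\|A^{n-1}\tau\|\,\|A^{n+1}\tau\| ,\tag{8}
$$

so that $\|A\tau\|/\|\tau\|\le\limsup\|A^n\tau\|^{1/n}\le b$. With the total variation norm, we find that $\mathcal L_\mu$ is self-adjoint on $\mathcal H$ with $\|\mathcal L_\mu\|\le5$. More generally,

$$
\|D^k\mathcal R(\mu)[\tau_1,\dots,\tau_k]\|\le C\,|\tau_1|\cdots|\tau_{k-1}|\,\|\tau_k\| .\tag{9}
$$

Throughout, $C$ denotes an absolute constant which may change from line to line.

Fixed points now follow by maximising $\Phi(\mu)-\frac12\|\mu\|^2$ over self-dual distributions. This set is convex and compact in $\|\cdot\|$, and (7) makes $\Phi$ Lipschitz, so a maximiser $\mu$ exists. The derivative in the admissible direction $\mathcal R(\mu)-\mu$ is $\|\mathcal R(\mu)-\mu\|^2$, which must therefore vanish.

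The maximiser is not $\mu_{\rm c}$, where the Hessian equals $5/8>0$. Its mass $q>0$ in $(0,1)$ satisfies $q=Z(q)$, so $q=1$. It is thus a self-dual fixed point without classical nodes.

### 2.3. A variational principle for the critical exponent

Let $\mu$ be any self-dual fixed point and $\mathcal L=\mathcal L_\mu$. The perturbations which drive the transition form the subspace $\mathcal H_-$ that is odd under duality. As usual [9,10], the exponent is defined by $\lambda=2^{1/\nu}$, where $\lambda$ is the spectral radius of $\mathcal L$ on this subspace. By self-adjointness the spectrum is real, and

$$
\boxed{\;2^{1/\nu}=\sup_{0\ne\tau\in\mathcal H_-}\frac{\|\mathcal L\tau\|}{\|\tau\|}\;}\tag{10}
$$

One RG step applied to any trial perturbation therefore bounds the infinite-size exponent.

In Ref. [13] the fixed point is shifted in $z$ to a distribution $\mu_{z_0}$, and the drift of its maximum is recorded. If we record the distance (6) instead, the estimator becomes

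$$
\frac1{\nu_n}=\lim_{z_0\to0}\frac1n\log_2\frac{\|\mathcal R^n(\mu_{z_0})-\mu\|}{\|\mu_{z_0}-\mu\|}
=\frac1n\log_2\frac{\|\mathcal L^n\tau\|}{\|\tau\|},\tag{11}
$$

where $\tau$ is the derivative of $\mu_{z_0}$ at $z_0=0$.

This derivative exists in $\mathcal H$, because $k_j=O(j^{-3})$ and $|x\bar x\,\ell_j'(x)|\le C\sqrt j$ [19]. The chain rule in (11) also holds. The operators $\mathcal L_{\mu'}$ are uniformly bounded and, by (9), converge strongly to $\mathcal L$ as $\mu'\to\mu$.

By (8), $\ln\|\mathcal L^n\tau\|$ is convex in $n$. Hence

$$
\frac1{\nu_1}\le\frac1{\nu_2}\le\dots\le\frac1\nu .\tag{12}
$$

The sequence converges, and its limit is $1/\nu$ whenever the spectral measure of $\tau$ reaches the modulus $\lambda$. Every positive $\nu_n$ is an upper bound for $\nu$, and these estimates cannot drift upwards with system size.

### 2.4. Proof of a finite critical exponent

We apply (10) with $\tau=\omega$. The only input required about $\mu$ is a lower bound on its conductance fluctuations. Put $h=\mu(x\bar x)=\frac14-\operatorname{Var}G$.

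**Conductance fluctuations.** Unitarity gives $X+Y=(2G'-1)\Theta$, where $\Theta=X-Y=\det s$ has modulus one. Consider the real variable $\xi=\operatorname{Re}\big[\Theta\,(X_0+Y_0)^*\big]$. Averaging first over $\zeta$ and then using (3), we find

$$
\mathbb E[(2G'-1)\xi]=\mathbb E|X_0+Y_0|^2=\tfrac18,
$$

$$
\mathbb E\xi^2=\tfrac1{16}+\tfrac12\operatorname{Re}\mathbb E\big[(X_0-Y_0)^2(X_0^*+Y_0^*)^2\big]=\tfrac1{16}+(\tfrac12-h)^4-2h^4 .
$$

At a fixed point $\mathbb E(2G'-1)^2=1-4h$. The Cauchy–Schwarz inequality then gives

$$
(1-4h)\Big[\tfrac1{16}+(\tfrac12-h)^4-2h^4\Big]\ge\tfrac1{64}.
$$

For $h\ge0.194$ the left side is at most $0.224\times0.0685<1/64$. Therefore

$$
h<h_0=0.194 .\tag{13}
$$

**Reduction to series-parallel networks.** Retaining only $j=1$ in (6) gives

$$
\lambda\ge\|\mathcal L\omega\|\ge\frac3\pi I,\qquad
I=\sum_{i=1}^5\Big(\mathbb E[G'\,|\,G_i=1]-\mathbb E[G'\,|\,G_i=0]\Big).\tag{14}
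$$

Let $\alpha=\mu\parallel\mu$ and $\beta=\mu\circ\alpha$. Opening an outer node leaves the network $\mu\parallel\beta$, and opening the central node leaves $\alpha\circ\alpha$. Closing them leaves the duals. With $c_\mu(y)=\int c(x,y)\,d\mu(x)$, equation (2) gives

$$
I=\int\big[4y-8c_\mu(\bar y)\big]d\beta(y)+2\int y\;d(\alpha\circ\alpha)-1 .\tag{15}
$$

**Bounds on the interference term.** Symmetrising under $x\leftrightarrow\bar x$,

$$
c_\mu(y)=\frac{y\bar y(1+y)}2\int\frac{x\bar x}{y+x\bar x\,\bar y^2}\,d\mu(x).
$$

The integrand is increasing and concave in $x\bar x$. Using $x\bar x\le1/4$ in the denominator for a lower bound, and Jensen's inequality for an upper bound,

$$
\frac{2h\,y\bar y}{1+y}\le c_\mu(y)\le\frac{h_0\,y\bar y(1+y)}{2(y+h_0\bar y^2)}=c_{\mu_0}(y).\tag{16}
$$

Here $\mu_0$ is the self-dual two-point distribution with $x\bar x=h_0$. It follows that

$$
8c_\mu(\bar y)\le y\big(\tfrac13+\tfrac32\bar y\big).\tag{17}
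$$

To check this, put $r=\bar y$. By (16) it suffices that $(\frac13+\frac32r)(r+h_0\bar r^2)-4h_0r(1+r)\ge0$. On $[0,1]$ this cubic is at least

$$
0.291\,r(r-\tfrac38)^2+(0.064-0.322r+0.424r^2),
$$

and the last quadratic has negative discriminant.

We also need two moments of $\alpha$, namely $a=\alpha(y)$ and $\eta=\alpha(y\bar y)$. Since $c(x,y)$ is symmetric, (16) can be applied in each argument:

$$
a=\tfrac34-\mu(c_\mu)\ge\tfrac34-\mu_0(c_{\mu_0})
=\tfrac34-\frac{h_0(1+2h_0)}{4(2+h_0)}-\frac{h_0^2}{2(1-h_0)}>0.6959 .
$$

By duality, $\eta$ is the average of $G_{\rm s}(1-G_{\rm s})$ for two nodes drawn from $\mu$. According to (1), this product is $xy$ times the squared modulus of $(\sqrt{\bar x}+\sqrt{\bar y}\,\zeta)/(1+\sqrt{\bar x\bar y}\,\zeta)^2$. Keeping the first two Taylor coefficients in Parseval's identity gives

$$
\eta\ge\mathbb E\,xy\big[\bar x+\bar y(1-2\bar x)^2\big]=h(1-2h).
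$$

**The final estimate.** By (17), the first integrand in (15) is at least $\frac{13}6y+\frac32y^2$. Place a node drawn from $\mu$ in series with a fixed node $y$. Equations (2) and (16) give

$$
\mathbb E\big[\tfrac{13}6G_{\rm s}+\tfrac32G_{\rm s}^2\big]\ge
\big(\tfrac{11}6-\tfrac32h\big)y+y\bar y\Big[h\Big(\frac{13}{3(1+y)}+3y+\frac32\Big)-\frac34\Big].
$$

The factor multiplying $h$ in the square bracket is at least $2\sqrt{13}-\frac32>5.7$. We average this inequality over $\alpha$. Equation (2) also shows that the mean of $\alpha\circ\alpha$ is at least $a^2+\eta^2$. Inserting the bound on $a$,

$$
I\ge1.2443-1.044\,h+(5.7h-0.75)\eta+2\eta^2 .\tag{18}
$$

For $h\le0.05$ this exceeds $1.2443-0.0522-0.75^2/8>1.12$. For $0.05\le h\le h_0$ we use $2\eta^2\ge0.48\eta-0.0288$ and then $\eta\ge0.612h$, which gives

$$
I\ge1.2155-1.21h+3.488h^2>1.11 .
$$

Inserting this into (14), we conclude that every self-dual fixed point has

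$$
\boxed{\;\lambda>\frac{3.33}{\pi}>2^{1/12},\qquad\text{that is,}\qquad\nu<12\;}\tag{19}
$$

In particular, none of these fixed points is marginal or stable.

## 3. Mixing classical and quantum nodes

### 3.1. Fixed point distributions of the mixed map

In Ref. [13] each node is replaced, before every RG step, by an open or a closed node with probability $p$ each. Classical outcomes are then discarded through a cutoff on $|z|$. We take this cutoff to infinity and allow all five nodes to be replaced.

Put $\epsilon=1-2p$ and $\sigma=\mu-\mu_{\rm c}$. A non-classical outcome has probability $Z(\epsilon)$, so the map is

$$
\mathcal R_p(\mu)=\mu_{\rm c}+\frac{\mathcal R(\mu_{\rm c}+\epsilon\sigma)-\mu_{\rm c}}{Z(\epsilon)} .\tag{20}
$$

This formula also makes sense when $\mu$ has atoms at $0$ and $1$.

By (7), $\mathcal R_p$ is again a gradient, and its linearisation $\mathcal L_p$ is self-adjoint. Equations (10)–(12) therefore carry over and define $\nu_p$.

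The maximisation argument also carries over for every $p<1/2$. At $\mu_{\rm c}$ the linearisation is $13\epsilon/8Z(\epsilon)>1$. The non-classical mass of the maximiser satisfies $Z(\epsilon q)=qZ(\epsilon)$. Since $Z(m)/m$ is strictly decreasing, this forces $q=1$.

We now expand in $\epsilon$. Among the $80$ choices of two nodes and classical states for the other three, $14$ put the pair in series and $14$ put it in parallel. In the rest, at most one member of the pair affects $G'$. Therefore

$$
\mathcal R_p(\mu)-\mu=\frac{14}{13}\epsilon\,\mathcal C(\mu)+\frac{\epsilon^2}{13}\big[6\sigma+8\mathcal R_3(\sigma)\big]+O(\epsilon^3),\tag{21}
$$

where

$$
\mathcal C(\mu)=\mu\circ\mu+\mu\parallel\mu-2\mu
$$

and $\mathcal R_3$ is the cubic Taylor term of $\mathcal R$ at $\mu_{\rm c}$. The remainder and its derivative are $O(\epsilon^3)$ in total variation, uniformly in $\mu$. The leading term is a quantum version of the random series-parallel lattice of Hambly and Jordan [20]. Two of its properties determine the flow.

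**A conservation law.** Define $S_w\tau=\delta_w\circ\tau$ and $\Pi_w\tau=\delta_w\parallel\tau$. Closing two nodes in series with a third gives a triangle, whose edges are all equivalent. The argument leading to (7) thus shows that $S_w$ is symmetric, and by duality so is $\Pi_w$.

Now $S_w\omega=\delta_w-\delta_0$ and $\Pi_w\omega=\delta_1-\delta_w$, so $(S_w+\Pi_w)\omega=\omega$. Put $\psi(x)=2\langle\omega,\delta_x\rangle$, and take the scalar product of this identity with $\delta_x-\delta_0$. By symmetry, for any two nodes $x,w$,

$$
\mathbb E\,\psi(G_{\rm s})+\mathbb E\,\psi(G_{\rm p})=\psi(x)+\psi(w).\tag{22}
$$

The conserved function increases from $-1$ to $1$, and is explicitly

$$
\psi(x)=\frac{12}{\pi^2}L(x)-1,\qquad L(x)=\operatorname{Li}_2(x)+\tfrac12\ln x\ln\bar x ,
$$

where $L$ is the Rogers dilogarithm. To see this, use $(x\bar xL')'=\frac12\ln(\bar x/x)$, Legendre's equation, and $\int_0^1\ell_j\ln x\,dx=(-1)^{j-1}/j(j+1)$. They give $L=\pi^2/12+\sum_{j\,\rm odd}k_j\ell_j$.

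**Broadening.** Let $g(x)=(x\bar x)^\gamma$ with a small $\gamma\le1/8$. For $0<x\le y<1$, equation (1) gives

$$
g(G_{\rm s})=g(x)\,y^\gamma e^{\gamma B},\qquad
B=\ln\frac{|1+\sqrt{\bar y/\bar x}\,\zeta|^2}{|1+\sqrt{\bar x\bar y}\,\zeta|^4}.
$$

Here $\mathbb EB=0$ and $\mathbb E[B^2e^{|B|/8}]\le C\bar y/\bar x$. For $\bar y/\bar x\le1/4$ the latter holds because $|B|\le C\sqrt{\bar y/\bar x}$. Otherwise it holds because the singularities are uniformly integrable. Using also $y^\gamma\le1-\gamma\bar y$, and then duality,

$$
\mathbb E\,g(G_{\rm s})\le g(x)\big(1-\gamma\bar y+C\gamma^2\bar y/\bar x\big),\qquad
\mathbb E\,g(G_{\rm p})\le g(y)\big(1-\gamma x+C\gamma^2x/y\big).
$$

Put $J=g(x)\bar y+g(y)x$. Then $g(x)\bar y/\bar x\le4J$. This is immediate for $x\le1/2$. For $x>1/2$ the left side is at most $\bar y^\gamma\le4xg(y)$. By duality, $g(y)x/y\le4J$ too. We can therefore fix $\gamma$ so small that

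$$
\mathbb E\,g(G_{\rm s})+\mathbb E\,g(G_{\rm p})\le g(x)+g(y)-\tfrac\gamma2J .\tag{23}
$$

This also holds, with equality, if $x$ or $y$ is classical.

When $x$ and $y$ lie in the same half of $[0,1]$, we have $J\ge g(x)g(y)/2$. One of the two halves carries at least half of $\mu(g)$. Hence

$$
\mathcal C(\mu)(g)\le-\frac{\gamma}{16}\,\mu(g)^2 .\tag{24}
$$

The quantity $\mu(g)$ controls the distance of $\mu$ from the classical distributions. Indeed, $|\ell_j(x)-\ell_j(0)|\le C\min(1,j^2x)$, so that $\|\delta_x-\delta_0\|\le C\sqrt x$, and similarly at $x=1$. Let $\mu_{\rm cl}$ be the distribution on $\{0,1\}$ with the same mean of $\psi$ as $\mu$. It is the orthogonal projection of $\mu$ onto the line through $\delta_0$ and $\delta_1$, so

$$
\|\mu-\mu_{\rm cl}\|\le C\mu(g).\tag{25}
$$

Finally, let $\mu$ be a self-dual fixed point. The term $\mathcal R_3$ involves only series-parallel networks, so (23) gives $|\mathcal R_3(\sigma)(g)|\le C\mu(g)$. Applying (21) to $g$ and using (24),

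$$
\mu(g)^2\le C\epsilon\,\mu(g)+C\epsilon^2 .
$$

Thus $\mu(g)=O(\epsilon)$. Since here $\mu_{\rm cl}=\mu_{\rm c}$, also $\|\sigma\|=O(\epsilon)$. The mixed fixed points broaden towards the classical one as $p\to1/2$.

### 3.2. Critical exponent of the mixed map

**The exact scaling flow.** Start from an arbitrary distribution, let $\mu_n$ be its $n$th iterate, and define the bias $m_n=\mu_n(\psi)$.

By (22), the term of order $\epsilon$ in (21) does not change the bias. For a classical distribution with bias $m$, equation (4) gives $8\mathcal R_3(\sigma)(\psi)=-6m^3$. By (9) and (25), replacing $\mu_n$ by its classical projection in this term costs $O(\mu_n(g))$. Therefore

$$
m_{n+1}-m_n=\frac6{13}\epsilon^2\,m_n(1-m_n^2)+O\big(\epsilon^2\mu_n(g)\big)+O(\epsilon^3).
$$

To control the error, note that (21) and (24) give

$$
\mu_{n+1}(g)-\mu_n(g)\le-\frac{\gamma\epsilon}{16}\,\mu_n(g)^2+C\epsilon^2 .
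$$

Fix $\theta>0$ and sum over $n\le\theta/\epsilon^2$. This yields $\sum\mu_n(g)^2=O(1/\epsilon)$, and by Cauchy–Schwarz $\epsilon^2\sum\mu_n(g)=O(\sqrt\epsilon)$. The discrete Gronwall inequality now compares $m_n$ with the solution of $\dot m=\frac6{13}m(1-m^2)$:

$$
\boxed{\;m_n=\frac{m_0\,e^{6n\epsilon^2/13}}{\sqrt{1+m_0^2\,(e^{12n\epsilon^2/13}-1)}}+O(\sqrt\epsilon)\;}\tag{26}
$$

The error is uniform over all initial distributions and all $n\le\theta/\epsilon^2$.

In this limit the flow depends on the initial distribution through the single number $m_0$, and the transition lies at $m_0=0$. The estimator of Ref. [13], with the bias in place of the peak position, satisfies

$$
\lim_{m_0\to0}\ \lim_{p\to1/2}\ (1-2p)^2\,\frac{\ln2^n}{\ln(m_n/m_0)}=\frac{13\ln2}{6},\qquad n=\lfloor\theta/\epsilon^2\rfloor .\tag{27}
$$

**The linearised map.** We can also take the perturbation to zero first. At a self-dual fixed point, differentiating (21) gives

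$$
\mathcal L_p=1+\frac{28}{13}\epsilon\int(S_w+\Pi_w-1)\,d\mu(w)+\frac{\epsilon^2}{13}\big[6+8D\mathcal R_3(\sigma)\big]+O(\epsilon^3).\tag{28}
$$

Every term is symmetric, so by the Krein–Lax lemma the error estimate holds in operator norm on $\mathcal H$.

The integral annihilates $\omega$, and (9) gives $\|D\mathcal R_3(\sigma)\omega\|\le C\|\sigma\|=O(\epsilon)$. Hence

$$
\big\|\big(\mathcal L_p-1-\tfrac6{13}\epsilon^2\big)\omega\big\|=O(\epsilon^3).
$$

By self-adjointness, the spectrum on $\mathcal H_-$ contains a point $1+\frac6{13}\epsilon^2+O(\epsilon^3)$.

For the opposite bound we apply the lemma twice more. The total variation norm gives $\|S_w\|,\|\Pi_w\|\le1$. The norm $\int x^\gamma\,d|\tau|(x)$ dominates $\|\tau\|$ on $\mathcal M$, because $\|\delta_x-\delta_0\|\le C\sqrt x$. By (1), $\mathbb E\,G_{\rm s}^\gamma\le C(xw)^\gamma$ for nodes $x,w$. Thus $\|S_w\|\le Cw^\gamma$, and by duality $\|\Pi_w\|\le C\bar w^\gamma$.

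Together these bounds give $S_w+\Pi_w\le1+Cg(w)$ as quadratic forms. Since $\mu(g)=O(\epsilon)$, equation (28) implies

$$
1-C\epsilon\le\mathcal L_p\le1+C\epsilon^2 .
$$

For $p$ close to $1/2$, every self-dual fixed point therefore has

$$
\boxed{\;\frac{1}{C\,(1-2p)^2}\le\nu_p\le\frac{13\ln2}{6\,(1-2p)^2}\,\big[1+O(1-2p)\big]\;}\tag{29}
$$

If the fixed point has only one relevant direction, the spectral point found above is $\lambda$ itself, and the upper bound is an asymptotic equality. We have not proved this uniqueness. Equations (26), (27) and (29) do not depend on it.

The divergence has a simple origin. For small $\epsilon$, almost every retained unit merely passes on the conductance of one node, yet the step is counted as a doubling of length. If classical nodes are inserted only once, at the microscopic scale, their fraction instead follows $p\mapsto f(p)$ and tends to zero for every $p<1/2$. The divergence of $\nu_p$ is thus produced by reinserting them at all scales, and it does not test the microscopic proposal of Ref. [6].

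## 4. Conclusion

Closing the five-node RG unit with a sixth node reveals a tetrahedral symmetry, which makes the RSRG a gradient map. Its scaling eigenvalues are real, its exponent obeys the variational formula (10), and the estimates (11) converge monotonically. We have used this structure to prove $\nu<12$, so that the marginal scenario of Refs. [4,5] cannot occur at a self-dual fixed point of this RSRG. The bound is far above the numerical value. A sharper one would need more information on the fixed point distribution, whose uniqueness remains open.

For the mixed model, the dilogarithm conservation law gives the exact flow (26) and the exponent $\frac{13}6\ln2\,(1-2p)^{-2}$ in the scaling limit. This formula is asymptotic and is not a fit to the small-$p$ data of Ref. [13]. It shows that the rise observed there must continue without bound, and it identifies the cause.
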